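\documentclass[12pt,a4paper,leqno]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theoA}{Theorem A}
\swapnumbers
\newtheoremstyle{par}{\topsep}{\topsep}{\itshape}{}{\bfseries}{}{.5em}{}
\theoremstyle{par}
\newtheorem{nr}[equation]{}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\action}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Collisions of symmetric minimizers for the $n$-body problem:
a proof without blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Ferrario lists isotropy groups that cannot occur at a collision
of a symmetric local minimizer of the $n$-body action. We give a short
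self-contained proof, for every homogeneous potential and in every uniformly
rotating frame. The main step is to average over displacements of all sizes,
with a weight for which the mean potential decreases at every instant.
Isolation of collisions, asymptotic estimates and blow-up are then
unnecessary. We also make explicit the degenerate collisions, forced by the
symmetry itself, that the statement has to leave out.
\end{abstract}

\section{Introduction and main results}

Since the figure-eight orbit of A.~Chenciner and R.~Montgomery \cite{CM},
many periodic solutions of the $n$-body problem have been found by minimizing
the action among symmetric loops. The delicate point is to show that
minimizers do not collide. C.~Marchal \cite{Ma} proposed to compare a
colliding path with the average of a family of variations (see also
\cite{Ch}). D.~Ferrario and S.~Terracini \cite{FT} made this idea equivariant
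by averaging over \emph{rotating circles}, and Ferrario \cite{F} reached all
finite rotation groups by averaging over spheres. His proof stands on
sections 5--9 of \cite{FT}. There one reduces to an isolated collision, proves
Sundman--Sperling estimates, blows up to a parabolic homothetic solution,
determines the sign of an averaged integral along that solution, and deduces
that a suitable variation lowers the action. Isolation, asymptotics and
blow-up are also the route of \cite{BFT} and of the recent paper \cite{CY}.

A shortcut is known when there are no symmetries and the pair potential is
superharmonic, which for $|y|^{-\alpha}$ in $\RR^3$ means $\alpha\le1$.
R.~Assouline and M.~Mazzucchelli \cite[Lemma 2.5]{AM} displace one body of a
free-time minimizer by a random vector on a sphere, and use only a H\"older
bound on the path. Their argument does not cover the groups of \cite{F}, even
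for $\alpha=1$. The relative displacement of two bodies related by a rotation
lies in a plane, and on a punctured plane $|y|^{-\alpha}$ is strictly
subharmonic for every $\alpha>0$. The purpose of this note is to remove this
obstruction and to obtain a direct proof of the main theorem of \cite{F}.

Let $x$ be a $G$-equivariant loop with a collision, say at time $0$. Let $\kk$
be a colliding cluster, that is, a maximal set of at least two bodies with the
same position at that time. Let $G_*$ be the subgroup of $G$ which fixes the
time $0$ and preserves $\kk$. We call the collision \emph{forced} in the
following two cases.
\begin{itemize}
\item[(F1)] Two bodies of $\kk$ collide at time $0$ in every equivariant loop.
\item[(F2)] The group $G_*$ acts trivially on time and confines all the
differences $x_i-x_j$, for $i,j\in\kk$, to one fixed line; and one of these
differences takes both signs in every neighbourhood of the time $0$.
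\end{itemize}
In both cases all equivariant loops close to $x$ have collisions, so no small
variation can remove them.

\begin{theoA}
Let $x$ be a local minimizer of the action among $G$-equivariant loops, and
let $\kk$ be a cluster of $x$ whose collision is not forced. Then:
\begin{itemize}
\item[\textup{(i)}] $G_*$ does not act trivially on $\kk$;
\item[\textup{(ii)}] if a transitive component of $\kk$ has trivial
permutation isotropy in $G_*$, then the image of $G_*$ in $O(3)$ is none of
\[
I,\quad C_p\ (p\ge1),\quad D_p\ (p\ge2),\quad T,\quad O,\quad Y,\quad
P'_{2p}\ (p\ge1),\quad C_{ph}\ (p\ge1).
\]
\end{itemize}
For the groups other than $C_1$ and $C_{1h}$, part \textup{(ii)} holds for
every collision, forced or not.
\end{theoA}

The statement in \cite{F} does not mention forced collisions. Groups bound to
collisions, plane reflections acting trivially on time, and bodies confined to
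an axis are instead set aside in the body of that paper (proof of 4.4, and
section 6). The proviso cannot be omitted: by example \ref{ex:forced}, each of
(F1) and (F2) gives counterexamples to both (i) and (ii).

The idea of the proof is that on a plane $|y|^{-\alpha}$ is still
superharmonic of fractional order $2-\alpha$, in the sense of M.~Riesz
\cite{R,L}. So it does satisfy a mean value inequality, for a random
displacement with a heavy tail. We prove the version we need by mixing
Gaussians, the classical device of subordination. At scale $\eps$ the
displacement costs $O(\eps^{2-\alpha})$. It gains a multiple of
$\eps^{-\alpha}$ for as long as the bodies are $\eps$-close, and for an $H^1$
path this time is much longer than $\eps^2$. This proves (ii) for every group
but $C_1$ and $C_{1h}$. What remains is the case in which the bodies can be
separated only along a line, and there we replace a short arc of the path by a
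segment.

The averaging principle is Marchal's. Its use on the path itself, with a fixed
cut-off, is as in \cite{AM}. The equivariant displacements of section
\ref{sec:proof} are those of \cite{FT,F}. Section \ref{sec:line} combines a
familiar displacement, which increases all mutual distances (compare
\cite{FT,Y}), with the Jacobi length, used in this context in \cite{Mo}. The
contributions of this note are the heavy-tailed average of section
\ref{sec:average} and the choice of times that replaces the blow-up in
\ref{nr:reflection}. No result of the cited works is used in the proofs.

Sections \ref{sec:prelim} and \ref{sec:symm} fix the notation and localize the
problem. Sections \ref{sec:average} and \ref{sec:line} contain the variations,
section \ref{sec:proof} the proof of Theorem A, and section \ref{sec:examples}
some examples.

\section{Preliminaries and notation}\label{sec:prelim}

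Groups are named as in \cite{F}. The finite subgroups of $SO(3)$ are $C_p$,
$D_p$, $T$, $O$ and $Y$. The group $P'_{2p}$ is generated by the rotation of
angle $\pi/p$ about the vertical axis composed with the reflection in the
horizontal plane; in particular $P'_2=I=\{\pm1\}$. The group $C_{ph}$ is
generated by $C_p$ and that reflection. All we use is that $P'_{2p}$ and
$C_{ph}$ act on the horizontal plane by rotations, and that among them only
$C_{1h}$ acts trivially on it.

Let $V\subset\RR^3$ be a subspace. We call a linear map $B\colon V\to\RR^3$
\emph{round}, of ratio $b>0$, if its rank is at least $2$ and $|Bz|=b|z|$ for
all $z$ orthogonal to $\ker B$. Isometric embeddings are round when
$\dim V\ge2$. If $R$ is a rotation of angle $\vartheta\in(0,2\pi)$, of a plane
or of $\RR^3$, then $1-R$ is round: it kills the axis, if there is one, and it
acts on the plane of rotation as multiplication by $1-e^{i\vartheta}$. This
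observation is taken from \cite[5.4]{F}.

The letters $c$ and $C$ denote positive constants, which may change from line
to line, and $\EE$ denotes expectation.

\section{Symmetry groups and the action of a cluster}\label{sec:symm}

Fix masses $m_1,\dots,m_n>0$, an exponent $\alpha>0$, a time circle $\TT$ and
an antisymmetric matrix $\Omega$, the angular velocity of the frame. The
action of a loop $x\in\Lambda=H^1(\TT,(\RR^3)^n)$ is
\[
\action(x)=\int_\TT\Bigl(\sum_i\frac{m_i}2|\dot x_i+\Omega x_i|^2
+\sum_{i<j}m_im_j|x_i-x_j|^{-\alpha}\Bigr)dt .
\]
A \emph{symmetry group} is a finite subgroup $G$ of
$O(\TT)\times O(3)\times\Sigma_n$, with projections $\tau,\rho,\sigma$, which
acts on loops by $(gx)_{gi}(gt)=\rho(g)x_i(t)$ and preserves the Lagrangean:
\[
m_{gi}=m_i,\qquad \rho(g)\,\Omega\,\rho(g)^{-1}=\det\tau(g)\,\Omega .
\]
Here $gt=\tau(g)t$ and $gi=\sigma(g)i$. A \emph{local minimizer} is a loop of
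finite action in the fixed space $\Lambda^G$ which minimizes $\action$ in an
$H^1$-neighbourhood in $\Lambda^G$.

Until the end of section \ref{sec:proof}, $x$ is a local minimizer and $\kk$
is a cluster colliding at time $0$ at a point $x_*\in\RR^3$. On
$X=(\RR^3)^\kk$ we use the scalar product
$\langle p,p'\rangle=\sum m_i\,p_i\cdot p'_i$ and its norm $\|\cdot\|$. With
indices in $\kk$, we write
\[
p_{ij}=p_i-p_j,\qquad U(p)=\sum_{i<j}m_im_j|p_{ij}|^{-\alpha},\qquad
A(\gamma)=\int\Bigl(\tfrac12\|\dot\gamma\|^2+U(\gamma)\Bigr)dt .
\]
The group $G_*$ acts on $X$ by $(gp)_{gi}=\rho(g)p_i$, and it fixes $x_*$. For
$t$ near $0$ we pass to the inertial frame and put
\[
q_i(t)=e^{t\Omega}x_i(t)-x_*\qquad(i\in\kk).
\]
Then $|\dot q_i|=|\dot x_i+\Omega x_i|$ and $|q_{ij}|=|x_i-x_j|$. Moreover $q$
is $G_*$-equivariant, that is $q(gt)=gq(t)$, where $gt=\pm t$. Since $q(0)=0$
and $\dot q\in L^2$, the Cauchy--Schwarz inequality gives
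\begin{equation}\label{eq:holder}
\|q(t)\|=o(|t|^{1/2})\qquad(t\to0).
\end{equation}
The function $U(q)\ge c\|q\|^{-\alpha}$ is integrable, so \eqref{eq:holder}
implies $\alpha<2$. We set
\[
a=\alpha/2\in(0,1).
\]

\begin{nr}\label{nr:local}
There are an interval $J=[-t_0,t_0]$, a bounded function $f\colon J\to X$ and
a constant $C$ such that every $G_*$-equivariant $v\in H^1_0(J,X)$ of small
norm satisfies, with actions taken over $J$,
\begin{equation}\label{eq:second}
A(q+v)-A(q)\ge\int_J\langle f,v\rangle\,dt-C\int_J\|v\|^2dt .
\end{equation}
In particular, with a larger $C$,
\begin{equation}\label{eq:first}
A(q+v)-A(q)\ge-C\int_J\|v\|\,dt .
\end{equation}
\end{nr}

\begin{proof}
Take $J$ so short that $gJ\cap J=\emptyset$ whenever $g\in G$ moves the time
$0$, and that on $J$ the bodies of $\kk$ stay away from all the others. Put
$w_i(t)=e^{-t\Omega}v_i(t)$ for $(t,i)\in J\times\kk$, and $w_i(t)=0$
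otherwise. The loop $w$ is fixed by $G_*$, so
$\bar w=\sum_{g\in G/G_*}gw$ belongs to $\Lambda^G$. Its summands are
supported in the sets $gJ\times g\kk$. These are disjoint, because an element
fixing the time $0$ permutes the clusters at that time.

Now pass from $x$ to $x+\bar w$. By invariance, the kinetic and internal
potential terms of $g\kk$ over $gJ$ change by $A(q+v)-A(q)$, for each of the
$[G:G_*]$ cosets. Any other term that changes is the interaction, over some
$gJ$, of a body in $g\kk$ with a body outside it. Their distance is bounded
below, so by Taylor's formula these terms change in total by
$\int_J\langle f_0,v\rangle\,dt+O(\int_J\|v\|^2dt)$, with $f_0$ bounded and
independent of $v$. The claim follows from $\action(x+\bar w)\ge\action(x)$.
\end{proof}

\section{Local variations and averaging over all scales}\label{sec:average}

Let $V\subset\RR^3$ be a subspace of dimension at least $2$. Let $Z$ be the
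Gaussian vector in $V$ with density proportional to $e^{-|z|^2}$. Let $S$ be
an independent random number with density $(1-a)s^{a-2}$ on $[1,\infty)$. Our
random displacement is
\[
\xi=\sqrt S\,Z .
\]
It has the same law as $-\xi$. Extending the integral in $s$ to $(0,\infty)$
and rescaling it, we get for every $\eps>0$
\begin{equation}\label{eq:cost}
\EE\min(1,|\eps\xi|^2)\le
\eps^{2-\alpha}\,\EE|Z|^{2-\alpha}\int_0^\infty\min(1,s)\,s^{a-2}ds
=C\eps^{2-\alpha}.
\end{equation}

\begin{nr}\label{nr:mean}
There is $c=c(\alpha)>0$ such that, for every round map $B\colon V\to\RR^3$ of
ratio $b$ and every non-zero $y\in\RR^3$,
\[
\EE\,|y+B\xi|^{-\alpha}\le
\begin{cases}
|y|^{-\alpha}&\text{always,}\\
|y|^{-\alpha}-c\,b^{-\alpha}&\text{if }|y|\le b.
\end{cases}
\]
\end{nr}

\begin{proof}
By homogeneity we may take $b=1$. Then $BZ$ has density proportional to
$e^{-|z|^2}$ on the image of $B$, which has dimension $m\ge2$. Split
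$y=y'+y''$ along this image and its orthogonal complement. For $u,s>0$,
completing the square gives
\[
\EE\,e^{-|y+\sqrt s\,BZ|^2/u}
=\Bigl(\frac u{u+s}\Bigr)^{m/2}e^{-|y'|^2/(u+s)-|y''|^2/u}
\le\frac u{u+s}\,e^{-|y|^2/(u+s)} .
\]
We combine this with Euler's integral
\begin{equation}\label{eq:euler}
\Gamma(a)\,|y|^{-\alpha}=\int_0^\infty u^{-1-a}e^{-|y|^2/u}\,du
\end{equation}
and substitute $w=u+s$, to obtain
\[
\Gamma(a)\,\EE\,|y+\sqrt s\,BZ|^{-\alpha}
\le\int_s^\infty(w-s)^{-a}\,w^{-1}e^{-|y|^2/w}\,dw .
\]
Next we integrate against the law of $S$. For $w>1$,
\[
\int_1^w(1-a)s^{a-2}(w-s)^{-a}ds
=\Bigl[-\frac1w\Bigl(\frac ws-1\Bigr)^{1-a}\Bigr]_{s=1}^{s=w}
=\frac{(w-1)^{1-a}}w\le w^{-a},
\]
and therefore
\[
\Gamma(a)\,\EE\,|y+B\xi|^{-\alpha}\le\int_1^\infty w^{-1-a}e^{-|y|^2/w}\,dw .
\]
This is \eqref{eq:euler} with the part over $(0,1)$ removed. The removed part
is positive, and for $|y|\le1$ it is at least $\int_0^1w^{-1-a}e^{-1/w}dw$.
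\end{proof}

\begin{nr}\label{nr:average}
Let $\iota\colon V\to X^{G_*}$ be a linear map such that each difference
$\iota_{ij}=\iota_i-\iota_j\colon V\to\RR^3$ is zero or round. Then all the
$\iota_{ij}$ are zero.
\end{nr}

\begin{proof}
Fix a smooth even function $\varphi\colon J\to[0,1]$ which is $1$ near $0$ and
vanishes at $\pm t_0$. For $z\in V$ the variation $v(t)=\varphi(t)\,\iota z$
is $G_*$-equivariant. Put
\[
F(z)=\int_JU(q+\varphi\,\iota z)\,dt\in[0,\infty],
\]
so that $F(0)<\infty$. Add the inequalities \eqref{eq:second} for $v$ and
$-v$. All the terms linear in $z$ cancel, including the kinetic ones, and we
find $F(z)+F(-z)-2F(0)\ge-C|z|^2$ for small $z$. The left side is at least
$-2F(0)$ for every $z$. Hence, with a larger $C$,
\[
F(z)+F(-z)-2F(0)\ge-C\min(1,|z|^2)\qquad\text{for all }z\in V .
\]
Taking $z=\eps\xi$ and using \eqref{eq:cost}, we get
\begin{equation}\label{eq:lower}
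\EE F(\eps\xi)-F(0)\ge-C\eps^{2-\alpha}.
\end{equation}

On the other hand, apply \ref{nr:mean} with $y=q_{ij}(t)$ and
$B=\eps\varphi(t)\iota_{ij}$, whenever $B\neq0$. It shows that for almost
every $t$ no term of $U$ increases in the mean. Suppose that some $\iota_{ij}$
is round, of ratio $b$, and let $M>0$. By \eqref{eq:holder}, if $\eps$ is
small then $\varphi(t)=1$ and $|q_{ij}(t)|\le b\eps$ for all $|t|\le M\eps^2$.
Keeping only the gain of this pair at these times, we find by Tonelli's
theorem
\[
\EE F(\eps\xi)-F(0)\le-2M\eps^2\cdot m_im_j\,c\,(b\eps)^{-\alpha}.
\]
For large $M$ this contradicts \eqref{eq:lower}.
\end{proof}

\section{Local variations along a line}\label{sec:line}

Fix a unit vector $e\in\RR^3$. A \emph{ladder} is a configuration $\delta\in X$
with centre of mass $0$ whose bodies lie on the line $\RR e$, in any order,
with consecutive bodies at distance $1$. There are finitely many ladders.
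Given $p\in X$, ordering the bodies according to the numbers $p_i\cdot e$
gives a ladder such that $p_{ij}\cdot\delta_{ij}\ge0$ for all $i,j$. We call
such a ladder \emph{adapted} to $p$.

The \emph{Jacobi length} of a path $\gamma$ is
$\int\sqrt{2U(\gamma)}\,\|\dot\gamma\|\,dt$. It does not depend on the
parametrization and it is at most $A(\gamma)$, with equality when $\gamma$ is
run at speed $\sqrt{2U}$. For a collisionless $p$, the segment from $0$ to $p$
has Jacobi length
\[
\ell(p)=\|p\|\sqrt{2U(p)}\,/\,(1-a).
\]

\begin{nr}\label{nr:segment}
There are $\theta\in(0,1)$ and $\mu>0$, depending only on $\alpha$ and the
masses, with the following property. If $p$ is collisionless and $\delta$ is
adapted to $p$, then the segment from $\mu\|p\|\delta$ to $p$ is collisionless
and has Jacobi length at most $\theta^2\ell(p)$.
\end{nr}

\begin{proof}
Choose $\kappa$ so that $2|p_{ij}|\le\kappa\|p\|$ on $X$. For $0<\eps\le1/2$
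let
\[
\gamma(\lambda)=\lambda p+(1-\lambda)\,\eps\kappa\|p\|\,\delta,
\qquad 0\le\lambda\le1 .
\]
The two summands of $\gamma_{ij}$ have non-negative scalar product, so
$|\gamma_{ij}|$ is at least the norm of each. As $|\delta_{ij}|\ge1$, this
gives $|\gamma_{ij}|\ge\max(\lambda,\eps)\,|p_{ij}|$. Also
$\|\gamma'\|\le(1+C\eps)\|p\|$. Hence the Jacobi length of $\gamma$ is at most
\[
(1+C\eps)\,\|p\|\sqrt{2U(p)}\int_0^1\max(\lambda,\eps)^{-a}d\lambda
=(1+C\eps)(1-a\eps^{1-a})\,\ell(p).
\]
Fix $\eps$ so small that the factor of $\ell(p)$ is less than $1$, call this
factor $\theta^2$, and put $\mu=\eps\kappa$.
\end{proof}

\begin{nr}\label{nr:reflection}
If $G_*$ fixes all ladders, then $G_*$ acts trivially on time.
\end{nr}

\begin{proof}
Suppose that $h\in G_*$ reverses time, and let $K=G_*\cap\ker\tau$. Consider
an $H^1$ path $\tilde q\colon[0,t_0]\to X^K$ with $\tilde q(0)\in X^{G_*}$ and
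$\tilde q(t_0)=q(t_0)$. It extends equivariantly to $J$ by
$\tilde q(-t)=h\tilde q(t)$. So, if $\tilde q$ is $H^1$-close to $q$,
inequality \eqref{eq:first} holds for $v=\tilde q-q$ with all integrals taken
over $[0,t_0]$. We construct a path that violates it.

Where $q(t)\ne0$, put $u(t)=\|q(t)\|^a\sqrt{2U(q(t))}$. This function is
defined and finite almost everywhere, and it has a positive lower bound. By
nearly minimizing it on a short interval $(0,\eta]$, we find arbitrarily small
$t_1>0$ such that $p=q(t_1)$ is collisionless and $u\ge\theta u(t_1)$ on
$(0,t_1]$. Let $A_1$ be the action of $q$ on $[0,t_1]$. Since $\|q\|$ runs
from $0$ to $\|p\|$ with speed at most $\|\dot q\|$,
\[
A_1\ge\int_0^{t_1}u\,\|q\|^{-a}\|\dot q\|\,dt
\ge\theta u(t_1)\int_0^{\|p\|}r^{-a}dr=\theta\,\ell(p).
\]
Let $\gamma$ be the segment of \ref{nr:segment}, run at speed $\sqrt{2U}$ on
an interval $[0,t_2]$. It lies in $X^K$, it starts in $X^{G_*}$, and
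$A(\gamma)\le\theta^2\ell(p)\le\theta A_1$.

Now let $t_1\to0$, so that $A_1\to0$. Both $\gamma$ and $q|_{[0,t_1]}$ shrink
to the origin, so $U\to\infty$ uniformly on them. Their actions are at most
$A_1$, and hence
\[
t_1+t_2=o(A_1).
\]
Let $\psi\colon[t_2,t_0]\to[t_1,t_0]$ be the increasing affine bijection.
Define $\tilde q=\gamma$ on $[0,t_2]$ and $\tilde q=q\circ\psi$ on
$[t_2,t_0]$. Then $\tilde q\to q$ in $H^1$, because the kinetic integrals over
$[0,t_2]$ tend to $0$, and translations and dilations act continuously on
$L^2$. Since $\dot\psi=1+O(t_1+t_2)$,
\[
A(\tilde q)-A(q)\le-(1-\theta)A_1+O(t_1+t_2).
\]
Since $|\psi(t)-t|\le|t_1-t_2|$,
\[
\int_0^{t_0}\|\tilde q-q\|\,dt
\le Ct_2+2|t_1-t_2|\int_0^{t_0}\|\dot q\|\,dt=O(t_1+t_2).
\]
Thus \eqref{eq:first} yields $(1-\theta)A_1\le o(A_1)$, which is absurd.
\end{proof}

\begin{nr}\label{nr:cross}
Suppose that $G_*$ fixes all ladders and that $q_{ij}(t)\in\RR e$ for all
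$i,j,t$. Then some $q_{ij}\cdot e$ takes both signs in every neighbourhood of
$0$.
\end{nr}

\begin{proof}
Otherwise a single ladder $\delta$ is adapted to $q(t)$ for all small $|t|$:
take the one adapted to $q$ at a small collisionless time. As $\delta$ has
centre of mass $0$, at these times
\[
\Bigl(\sum_im_i\Bigr)\langle q,\delta\rangle
=\sum_{i<j}m_im_j\,q_{ij}\cdot\delta_{ij}\ge0 .
\]
For small $\eta>0$ let $\chi(t)=\max(0,\eta-|t|)$ and $v=\eps\chi\delta$. This
variation changes the kinetic integral by
$-\eps\langle q(\eta)+q(-\eta),\delta\rangle+O(\eps^2)\le O(\eps^2)$, and it
increases every mutual distance by at least $\eps\chi$. Divide
\eqref{eq:first} by $\eps$ and let $\eps\to0^+$. By Fatou's lemma, for any
pair $i\neq j$,
\[
\int_J\chi\,|q_{ij}|^{-1-\alpha}dt\le C\int_J\chi\,dt ,
\]
with $C$ independent of $\eta$. Since $q_{ij}(0)=0$, this is false for small
$\eta$.
\end{proof}

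\section{Transitive components and proof of Theorem A}\label{sec:proof}

We assume that (i) or (ii) fails, and we show that the collision is forced.
The two last statements will be used in the following form.

\begin{nr}\label{nr:F2}
Suppose that $G_*$ fixes all ladders along $e$, and that $p_{ij}\in\RR e$ for
all $p\in X^{G_*}$ and all $i,j$. Then \textup{(F2)} holds.
\end{nr}

\begin{proof}
By \ref{nr:reflection}, $G_*$ acts trivially on time. So both $q(t)$ and
$(x_i(t))_{i\in\kk}$ stay in $X^{G_*}$, and their differences lie on $\RR e$.
For small $t$ these differences coincide, since $e^{t\Omega}$ is an isometry
close to the identity. Now apply \ref{nr:cross}.
\end{proof}

\begin{proof}[Proof of \textup{(i)}]
Suppose that $G_*$ acts trivially on $\kk$. Then $X^{G_*}=V^\kk$, where
$V\subset\RR^3$ is the subspace fixed by $\rho(G_*)$. If $\dim V\ge2$, let
$\iota z$ place one body at $z$ and the others at $0$; this contradicts
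\ref{nr:average}. If $V=\RR e$, then \ref{nr:F2} gives (F2). If $V=0$, then
(F1) holds.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Suppose that $i\in\kk$ has trivial isotropy in $G_*$ and that $\rho(G_*)$ is
in the list. Let $V=\RR^3$ if $\rho(G_*)\subset SO(3)$, and let $V$ be the
horizontal plane otherwise. In both cases $G_*$ acts on $V$ by rotations.
Define $\iota\colon V\to X^{G_*}$ by
\[
(\iota z)_{gi}=\rho(g)z\quad(g\in G_*),\qquad
(\iota z)_j=0\quad(j\notin G_*i).
\]
The difference of two components of $\iota$ is the restriction to $V$ of $0$,
of $\pm\rho(g)$, or of $\rho(g)\bigl(1-\rho(g^{-1}g')\bigr)$. By section
\ref{sec:prelim} each of these is zero or round, so by \ref{nr:average} they
all vanish. This means that $\kk=G_*i$ and that $\rho(G_*)$ fixes $V$
pointwise. We have thus excluded every group of the list except $C_1$ and
$C_{1h}$, with no assumption on the collision.

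In these two cases, suppose first that $\rho(g)=1$ for some $g\ne1$ in $G_*$.
This always happens for $C_1$, because $|G_*|=|\kk|\ge2$. Then the bodies $i$
and $gi$ collide at time $0$ in every equivariant loop, which is (F1).
Otherwise $G_*=\{1,g\}$, $\kk=\{i,gi\}$, and $\rho(g)$ is the reflection in a
plane with unit normal $e$. The space $X^{G_*}$ consists of the pairs
$(z,\rho(g)z)$. It contains the two ladders $\pm(e/2,-e/2)$, and
$z-\rho(g)z\in\RR e$. So \ref{nr:F2} gives (F2).
\end{proof}

\begin{remark}
The list in (ii) is closed under taking subgroups. Triviality of a permutation
action, or of an isotropy group, also passes to subgroups. Hence (i) and (ii)
remain true if $G_*$ is read as the whole isotropy group of the collision
time, acting on all the colliding bodies, provided that no collision at that
time is forced.
\end{remark}

\section{A few examples}\label{sec:examples}

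\begin{example}
Let $K$ be one of $D_p$, $T$, $O$, $Y$. Take $n=|K|$ equal masses which form a
$K$-orbit at every time, put $\Omega=0$, and impose the antisymmetry
$x(t+\pi)=-x(t)$ on $\TT=\RR/2\pi\mathbb Z$. These are examples 7.1 and 7.2 of
\cite{F}. Antisymmetric loops have mean zero, so the action is coercive and a
minimizer exists. At a collision $G_*$ would be a subgroup of $K$, acting
freely on the bodies and faithfully on $\RR^3$ by rotations. The first
paragraph of the proof of (ii) would then give $G_*=1$ and $|\kk|=1$. So the
minimizers are collisionless, and section \ref{sec:line} is not needed for
them.
\end{example}

\begin{example}\label{ex:forced}
Forced collisions do occur in minimizers. Take two equal masses, $\Omega=0$
and $\alpha<2$. Let $G$ be generated by the antisymmetry and by one of the
following four elements $g$.
\[
\begin{array}{ccc|cc}
\tau(g)&\rho(g)&\sigma(g)&\text{type}&\text{conclusion that fails}\\ \hline
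t\mapsto-t&-1&1&\text{(F1)}&\text{(i)}\\
t\mapsto-t&1&(12)&\text{(F1)}&\text{(ii), with }C_1\\
1&\operatorname{diag}(-1,-1,1)&1&\text{(F2)}&\text{(i)}\\
1&\operatorname{diag}(1,1,-1)&(12)&\text{(F2)}&\text{(ii), with }C_{1h}
\end{array}
\]
The loop
$x_1=-x_2=\bigl(0,0,\operatorname{sgn}(\sin t)\,|\sin t|^{2/(2+\alpha)}\bigr)$
is equivariant in all four cases and has finite action. By coercivity there is
a minimizer of finite action. In the first two cases it collides at time $0$.
In the last two, $x_1-x_2$ is vertical and changes sign after half a period,
so it vanishes at some time. In each case $G_*=\{1,g\}$.
\end{example}

\begin{remark}
Section \ref{sec:average} is unchanged if $\RR^3$ is replaced by $\RR^d$, for
any $d\ge2$. Without symmetries, displacing a single body, it proves that
fixed-end local minimizers have no interior collisions, for every $\alpha>0$
and also in the plane. Since it uses only the $H^1$ regularity of the paths,
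it applies equally to a massless body attracted by prescribed primaries, the
fixed-end problem treated in \cite[Theorem 2.1]{CY}.
\end{remark}

\end{document}
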